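\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\Ho}{{\rm H}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
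\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\repdim}{repdim}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\MaxProj}{MaxProj}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\DeclareMathOperator{\fd}{\mathsf{fd}}
\DeclareMathOperator{\add}{\mathsf{add}}

\begin{document}
\title{Representation dimension of $n$-representation tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herschend, Iyama and Oppermann proved that an $n$-representation tame algebra over a perfect field has representation dimension at least $n+2$. We give a short proof, based on a single projective resolution over the preprojective algebra. It works over any field, and it applies to every $n$-representation infinite algebra whose preprojective algebra is graded coherent on one side.

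From the same resolution we obtain direct proofs of their two descriptions of the category of $n$-regular modules, and of their computation of its dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Auslander's representation dimension \cite{A} separates representation finite algebras, where it is at most two, from representation infinite ones, where it is at least three. Larger lower bounds are hard to obtain, since one has to control all generator-cogenerators at once. The first were found by Rouquier \cite{Ro1}, and his method was developed further in \cite{KK,O}.

In higher dimensional Auslander-Reiten theory, the role of representation infinite hereditary algebras is taken by the \emph{$n$-representation infinite} algebras of Herschend, Iyama and Oppermann \cite{HIO}. Such an algebra $\Lambda$ is \emph{$n$-representation tame} if its preprojective algebra $\Pi$ is a finitely generated module over a Noetherian central subring. Their paper culminates in the inequality $\repdim\Lambda\ge n+2$ for $n$-representation tame algebras over a perfect field \cite[Theorem 7.5]{HIO}. Our purpose is to give an elementary proof of this theorem, in the following stronger form.

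\begin{theorem}[see Theorem~\ref{main}]\label{intro main}
Let $\Lambda$ be an $n$-representation infinite algebra over any field. If $\Pi$ is left or right graded coherent, and in particular if $\Lambda$ is $n$-representation tame, then
\[\repdim\Lambda\ge n+2.\]
\end{theorem}

The only earlier proof for general $n$ that we know is the one in \cite{HIO}. It passes to a non-commutative projective scheme by Minamoto's derived equivalence \cite{M1}, and identifies the $n$-regular modules there by local cohomology. Keller's theorem that $\Pi$ is Calabi-Yau \cite{K} bounds the dimension of the center from below. Noether normalization, generic freeness, the Auslander-Buchsbaum formula and the Ghost Lemma then give a bound for a Rouquier dimension, which a theorem of Oppermann \cite{O} turns into a bound for $\repdim\Lambda$.

Our proof uses none of these results, because it tests a generator-cogenerator $M$ against $n$-preprojective modules instead of $n$-regular ones. The homogeneous components of a projective resolution of the $\Pi$-module $\Lambda$ are non-zero $n$-fold extensions of $\Lambda$-modules. Their failure to stay exact under $\Hom_\Lambda(M,-)$ is measured by
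\[\Tor^\Pi_*(\Hom_\Lambda(M,\Pi),\Lambda),\]
which is finite dimensional. So almost all of them stay exact, and this forces $\gl\End_\Lambda(M)\ge n+2$. The complete argument is in Sections~\ref{sec.pi} and~\ref{sec.repdim}.

The remaining sections are not needed for Theorem~\ref{intro main}. They show that the same resolution also gives short proofs of the structure theorems through which the original argument passes \cite[Theorems 6.5, 6.22 and 7.9]{HIO}.

\begin{theorem}[see Theorems~\ref{decomposition}, \ref{qgr0} and \ref{derived}]
Let $\Lambda$ be $n$-representation infinite, with category of $n$-regular modules $\RR$.
\begin{itemize}
\item[(a)] If $\Pi$ is finite over a Noetherian central graded subalgebra $R$, then
\[\RR\approx\coprod_{\pp\in\MaxProj R}\fd\Pi_{(\pp)}\quad\text{and}\quad\dim_{\Db(\md\Lambda)}\RR=n.\]
\item[(b)] If $\Pi$ is left graded coherent, then $\RR\approx\qgr_0\Pi$.
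\end{itemize}
\end{theorem}

Several ingredients come from earlier work. Lemma~\ref{auslander} is Auslander's. Obstructing short resolutions by a non-zero $n$-fold extension is the principle behind the bounds in \cite{KK,O}; see also \cite{Ri}. The module $\Hom_\Lambda(M,\Pi)$ is related to coherence in \cite[Section 4.2]{HIO}, and Lemma~\ref{eventually exact} is a variant of a stabilization argument of Minamoto \cite[Theorem 2.2]{M2}. What is new is their combination, applied to the extensions of Construction~\ref{extensions}. In the later sections, the use of strong gradings follows \cite{HIO}, where it is credited to Minamoto, and the use of ghost maps and generic freeness follows \cite{Ro2,KK,HIO}.

\subsection{Notation}
We fix a field $K$ and an integer $n\ge1$, and put $D=\Hom_K(-,K)$. Modules are left modules unless we say otherwise. The symbols $\Mod$, $\md$ and $\fd$ stand for the categories of all, finitely presented and finite dimensional modules, and $\Gr$ and $\gr$ for the graded versions of the first two. The degree shift is $Y(\ell)_i=Y_{i+\ell}$. The summands of finite direct sums of copies of $M$ form the category $\add M$.

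A graded ring is \emph{left graded coherent} if its finitely presented graded left modules are closed under kernels, and similarly on the right. In that case each such module has a resolution by finitely generated graded free modules.

\section{Preprojective algebras and $n$-fold extensions}\label{sec.pi}

Let $\Lambda\neq0$ be a finite dimensional $K$-algebra with $\gl\Lambda\le n$. The shifted Nakayama functor $\nu_n=D\RHom_\Lambda(-,\Lambda)[-n]$ is an autoequivalence of $\Db(\md\Lambda)$ with quasi-inverse $\nu_n^{-1}=\RHom_\Lambda(D\Lambda,-)[n]$; see \cite{H}.

\begin{definition}[\cite{HIO}]
The algebra $\Lambda$ is \emph{$n$-representation infinite} if $\nu_n^{-i}(\Lambda)\in\md\Lambda$ for all $i\ge0$. Its \emph{preprojective algebra} is the tensor algebra
\[\Pi=\bigoplus_{i\ge0}\Pi_i=T_\Lambda(E),\quad\text{where }E=\Ext^n_\Lambda(D\Lambda,\Lambda).\]
\end{definition}

From now on $\Lambda$ is $n$-representation infinite, and unadorned tensor products are over $\Lambda$. We record what the definition gives directly.

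\begin{observation}\label{basic}
\begin{itemize}
\item[(a)] Since $D\Lambda$ is perfect and $\nu_n^{-1}(\Lambda)$ is a module, $\nu_n^{-1}\cong E\Lotimes-$. The definition thus says that all derived tensor powers of $E$ are concentrated in degree zero. Hence
\[\nu_n^{-i}\cong\Pi_i\Lotimes-\quad\text{and}\quad\Pi_i\Lotimes\Pi_j\cong\Pi_{i+j}\qquad(i,j\ge0).\]
\item[(b)] The duality $D$ identifies the complexes of bimodules $\RHom_\Lambda(D\Lambda,\Lambda)$ and $\RHom_{\Lambda^{\rm op}}(D\Lambda,\Lambda)$. So by (a), $\Lambda^{\rm op}$ is $n$-representation infinite with preprojective algebra $\Pi^{\rm op}$.
\item[(c)] We have $D\Ext^n_\Lambda(X,\Lambda)=\Ho^0(\nu_nX)$ for $X\in\md\Lambda$. In particular $\Ext_\Lambda^n(E,\Lambda)\ne0$, because $\nu_nE\cong\Lambda$.
\end{itemize}
\end{observation}

\begin{construction}\label{extensions}
Fix a projective resolution $Q=(Q_n\to\cdots\to Q_0)$ of $E$ in $\md\Lambda$, and let
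\[\pi\colon Q\to Q_n[n]\]
be the projection. Then $\pi\neq0$ in $\Db(\md\Lambda)$. Indeed, a null-homotopy would be a retraction of $Q_n\to Q_{n-1}$, contradicting $\Ext^n_\Lambda(E,\Lambda)\ne0$.

By Observation~\ref{basic}(a), the complex $\Pi_i\otimes Q$ is a resolution of $\Pi_{i+1}$. So for each $i\ge0$ we have an exact sequence
\begin{equation}\label{epsilon}
0\to\Pi_i\otimes Q_n\to\cdots\to\Pi_i\otimes Q_0\to\Pi_{i+1}\to0.
\end{equation}
Place each $Q_j$ in degree one. Summing over $i$, we get a graded projective resolution of the $\Pi$-module $\Lambda=\Pi/\Pi_{\ge1}$:
\begin{equation}\label{resolution}
0\to\Pi\otimes Q_n\to\cdots\to\Pi\otimes Q_0\to\Pi\to\Lambda\to0.
\end{equation}
\end{construction}

Coherence enters the proof of Theorem~\ref{intro main} through the next lemma.

\begin{lemma}\label{eventually exact}
Let $\Pi$ be right graded coherent and $N$ a finitely presented graded right $\Pi$-module. Then for $i\gg0$ the following complex is exact:
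\[0\to N_i\otimes Q_n\to\cdots\to N_i\otimes Q_0\to N_{i+1}\to0.\]
\end{lemma}

\begin{proof}
By \eqref{resolution}, its homology is the part of degree $i+1$ of $\bigoplus_{j=0}^{n+1}\Tor_j^\Pi(N,\Lambda)$. Resolving $N$ by finitely generated graded free modules, we see that each $\Tor^\Pi_j(N,\Lambda)$ is finite dimensional.
\end{proof}

\section{Representation dimension}\label{sec.repdim}

The \emph{representation dimension} $\repdim\Lambda$ is the least value of $\gl\End_\Lambda(M)$, where $M$ runs over the \emph{generator-cogenerators}, that is, the $M\in\md\Lambda$ with $\Lambda\oplus D\Lambda\in\add M$. In this section we prove our main result.

\begin{theorem}\label{main}
If $\Pi$ is left or right graded coherent, then $\repdim\Lambda\ge n+2$. In particular this holds for every $n$-representation tame algebra.
\end{theorem}

We need one standard fact, whose proof we recall.

\begin{lemma}[\cite{A}]\label{auslander}
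Let $M$ be a generator-cogenerator with $\gl\End_\Lambda(M)\le n+1$. Then every $X\in\md\Lambda$ has a resolution $0\to M_{n-1}\to\cdots\to M_0\to X\to0$ with all $M_j\in\add M$.
\end{lemma}

\begin{proof}
An injective copresentation of $X$ shows that $\Hom_\Lambda(M,X)$ is a second syzygy over $\End_\Lambda(M)$. It therefore has a projective resolution of length $n-1$. This is the image under $\Hom_\Lambda(M,-)$ of a complex of the stated form, which is exact because $\Lambda\in\add M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Lambda$ is $n$-representation tame, then $\Pi$ is Noetherian and hence graded coherent. Since $\repdim\Lambda=\repdim\Lambda^{\rm op}$, Observation~\ref{basic}(b) lets us assume that $\Pi$ is right graded coherent.

Let $M$ be a generator-cogenerator and put $N=\Hom_\Lambda(M,\Pi)$. A presentation $\Lambda^b\to\Lambda^a\to M\to0$ exhibits $N$ as the kernel of a map $\Pi^a\to\Pi^b$ of graded right $\Pi$-modules, so $N$ is finitely presented. As $Q_j$ is projective, we have $N_i\otimes Q_j=\Hom_\Lambda(M,\Pi_i\otimes Q_j)$. By Lemma~\ref{eventually exact} we can therefore fix $i$ such that \eqref{epsilon} stays exact under $\Hom_\Lambda(M,-)$.

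Suppose that $\gl\End_\Lambda(M)\le n+1$, and let $M_\bullet=(M_{n-1}\to\cdots\to M_0)$ be a resolution of $\Pi_{i+1}$ as in Lemma~\ref{auslander}. By the choice of $i$, the identity of $\Pi_{i+1}$ lifts to a chain map $f\colon M_\bullet\to\Pi_i\otimes Q$, which is a quasi-isomorphism. The composite
\[M_\bullet\xrightarrow{\ f\ }\Pi_i\otimes Q\xrightarrow{\ \Pi_i\otimes\pi\ }\Pi_i\otimes Q_n[n]\]
is zero, since $M_\bullet$ has no $n$-th term. Hence $\nu_n^{-i}(\pi)=\Pi_i\otimes\pi$ vanishes in $\Db(\md\Lambda)$. This is impossible, because $\pi\ne0$ and $\nu_n^{-i}$ is an equivalence.
\end{proof}

\begin{example}
\begin{itemize}
\item[(a)] Let $\Lambda$ be the Beilinson algebra, the endomorphism algebra of $T=\mathcal{O}\oplus\cdots\oplus\mathcal{O}(n)$ on $\mathbb{P}^n$. Then $\Pi_i$ corresponds to $T(i(n+1))$. The sequences \eqref{epsilon} are twists of one exact sequence of vector bundles, and Lemma~\ref{eventually exact} is a form of Serre vanishing. The proofs in \cite{KK,HIO} use a sheaf supported at a general closed point instead.
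\item[(b)] Let $A$ be a Noetherian Artin-Schelter regular algebra of dimension $n+1$. By \cite{MM}, its Beilinson algebra $\Lambda$ is $n$-representation infinite and $\Gr\Pi\approx\Gr A$. Thus $\Pi$ is graded coherent, and $\repdim\Lambda\ge n+2$ with no assumption on the center of $A$.
\end{itemize}
\end{example}

\section{$n$-regular modules as graded modules}\label{sec.regular}

In this section we describe the category of \emph{$n$-regular modules}
\[\RR=\{X\in\md\Lambda\mid\nu_n^i(X)\in\md\Lambda\text{ for all }i\in\Z\}.\]
In \cite{HIO} it is defined by the vanishing of $\Ext^j_\Lambda(\nu_n^{-i}\Lambda,X)$ and $\Ext_\Lambda^j(X,\nu_n^iD\Lambda)$ for $i\ge0$ and $j\neq0$. This is the same condition, since these groups are $\Ho^j(\nu_n^iX)$ and $D\Ho^{-j}(\nu_n^{-i}X)$.

For $Y\in\Gr\Pi$, multiplication gives morphisms
\[\mu_i\colon E\Lotimes Y_i\to E\otimes Y_i\to Y_{i+1}\qquad(i\in\Z).\]
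By the right-hand version of \eqref{resolution}, the homology of the cone of $\mu_i$ is $\Tor^\Pi_*(\Lambda,Y)_{i+1}$. Thus
\begin{equation}\label{mu}
\mu_i\text{ is invertible}\iff\Tor_*^\Pi(\Lambda,Y)_{i+1}=0.
\end{equation}
Let $\GG\subset\Gr\Pi$ be the full subcategory of those $Y$ for which every $Y_i$ is finite dimensional and every $\mu_i$ is invertible.

\begin{proposition}\label{G}
The functor $Y\mapsto Y_0$ is an equivalence $\GG\to\RR$, and $Y_i\cong\nu_n^{-i}(Y_0)$ naturally in $Y\in\GG$.
\end{proposition}

\begin{proof}
As $\Pi$ is a tensor algebra, a graded $\Pi$-module is a sequence of $\Lambda$-modules $Y_i$ with arbitrary maps $E\otimes Y_i\to Y_{i+1}$, or equivalently with arbitrary morphisms $\mu_i$. So an object of $\GG$ is a sequence in $\md\Lambda$ with isomorphisms $\nu_n^{-1}(Y_i)\cong Y_{i+1}$, and a morphism is a sequence $(f_i)$ such that $f_{i+1}$ corresponds to $\nu_n^{-1}(f_i)$. Both claims follow because $\nu_n^{-1}$ is an equivalence.
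\end{proof}

\subsection{The tame case}
In this subsection $\Lambda$ is $n$-representation tame, and $R$ is a Noetherian central graded $K$-subalgebra of $\Pi$ over which $\Pi$ is finite, for instance the center. Put $R_+=R_{\ge1}$. Let $\Proj R$ be the set of homogeneous primes not containing $R_+$, and $\MaxProj R$ the set of its maximal elements. For $\pp\in\Proj R$, inverting the homogeneous elements of $R\setminus\pp$ gives a graded ring $\Pi_{[\pp]}$, whose part of degree zero we call $\Pi_{(\pp)}$.

\begin{theorem}\label{decomposition}
There is an equivalence $\RR\approx\coprod_{\pp\in\MaxProj R}\fd\Pi_{(\pp)}$.
\end{theorem}

The main step is to recognize $\GG$ by the action of $R$.

\begin{lemma}\label{bijective}
Let $Y\in\Gr\Pi$ be non-zero and degreewise finite dimensional. Then $Y\in\GG$ if and only if some homogeneous $r\in R_+$ acts bijectively on $Y$.
\end{lemma}

\begin{proof}
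Such an $r$ acts bijectively on $\Tor_*^\Pi(\Lambda,Y)$. It also acts as zero, since it is central and annihilates $\Lambda$. So $Y\in\GG$ by \eqref{mu}.

Conversely let $Y\in\GG$. We first note that $Y$ has no non-zero graded submodule $W$ which is bounded above. Otherwise let $\iota\colon W_i\to Y_i$ be the inclusion of its top component. Then $\mu_i\circ\nu_n^{-1}(\iota)$ factors through $W_{i+1}=0$, so $\iota=0$, a contradiction.

The graded $R$-module $Y_{\ge0}=\Pi Y_0$ is finitely generated. It has finitely many associated primes, each the annihilator of a homogeneous element $y\ne0$ \cite[1.5.6]{BH}. None of them contains $R_+$, for then $\Pi y$ would be finite dimensional. By graded prime avoidance \cite[1.5.10]{BH}, some $r\in R_\ell$ with $\ell>0$ acts injectively on $Y_{\ge0}$. Its kernel on $Y$ is bounded above, hence zero. Therefore
\[\dim_KY_0\ge\dim_KY_{-\ell}\ge\dim_KY_{-2\ell}\ge\cdots,\]
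so some component of $r\colon Y\to Y(\ell)$ is bijective. By Proposition~\ref{G} all components are bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomposition}]
For $\pp\in\MaxProj R$, let $\GG_\pp$ be the category of degreewise finite dimensional graded $\Pi_{[\pp]}$-modules. By Lemma~\ref{bijective} it is a full subcategory of the Krull-Schmidt category $\GG\approx\RR$.

\textsc{Step I:} Every indecomposable $Y\in\GG$ lies in some $\GG_\pp$. Choose $r\in R_\ell$ with $\ell>0$ acting bijectively on $Y$. For $s\in R_d$, the element $s^\ell r^{-d}$ of the finite dimensional local algebra $\End_\GG(Y)$ is nilpotent or invertible. So each homogeneous element of $R$ acts nilpotently or bijectively on $Y$. Hence $\pp_Y:=\sqrt{\ann_RY}$ is a homogeneous prime not containing $r$, and all homogeneous elements outside it act bijectively.

It remains to see that $\pp_Y$ is maximal in $\Proj R$. Let $\qq\supsetneq\pp_Y$ be a homogeneous prime, and take $s\in\qq\setminus\pp_Y$ homogeneous of degree $d$. Replacing $s$ by $rs$, we may assume $d>0$. For $t\in R_e$ with $e>0$, the element $t^ds^{-e}\in\End_\GG(Y)$ satisfies a monic equation over $K$. Clearing denominators shows that a power of $t$ lies in $sR+\ann_RY\subset\qq$. Thus $R_+\subset\qq$, as required.

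\textsc{Step II:} We have $\GG=\coprod_\pp\GG_\pp$. If $Y\in\GG_\pp$ is indecomposable, then $\pp_Y\subset\pp$, so $\pp_Y=\pp$ by maximality. For distinct $\pp,\qq\in\MaxProj R$, a homogeneous element of $\pp\setminus\qq$ therefore acts nilpotently on each object of $\GG_\pp$ and bijectively on each object of $\GG_\qq$. Hence $\Hom_\GG(\GG_\pp,\GG_\qq)=0$.

\textsc{Step III:} We have $\GG_\pp\approx\fd\Pi_{(\pp)}$. Put $B=\Pi_{[\pp]}$ and take $r\in R_\ell\setminus\pp$ with $\ell>0$. From $r\in\Pi_1\Pi_{\ell-1}=\Pi_{\ell-1}\Pi_1$ we get $1\in B_1B_{-1}$ and $1\in B_{-1}B_1$. So $1\in B_iB_{-i}$ for all $i$, that is, $B$ is strongly graded. For such a ring, Dade's theorem \cite[Theorem 2.8]{D} says that $(-)_0\colon\Gr B\to\Mod B_0$ is an equivalence with quasi-inverse $B\otimes_{B_0}-$. Since $1\in B_iB_{-i}$, each $B_i$ is a finitely generated right $B_0$-module, so the equivalence restricts to $\GG_\pp\approx\fd B_0$.
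\end{proof}

\subsection{The coherent case}
Now we only assume that $\Pi$ is left graded coherent. Let $\qgr\Pi$ be the quotient of $\gr\Pi$ by the finite dimensional modules, so that
\[\Hom_{\qgr\Pi}(Y,Y')=\varinjlim_a\Hom_{\Gr\Pi}(Y_{\ge a},Y'_{\ge a}).\]
Local cohomology is given by $\Ho^j_\mm(Y)_\ell=\varinjlim_k\Ext^j_{\Gr\Pi}(\Pi/\Pi_{\ge k},Y(\ell))$. The objects $Y$ with $\Ho^j_\mm(Y)=0$ for all $j\ge2$ form the full subcategory $\qgr_0\Pi$.

\begin{theorem}\label{qgr0}
The functor $\Pi\Lotimes-$, which equals $\Pi\otimes-$ on $\RR$, induces an equivalence $\RR\approx\qgr_0\Pi$.
\end{theorem}

\begin{proof}
Let $Y\in\gr\Pi$. By the left-hand version of Lemma~\ref{eventually exact}, there is $a\ge0$ such that $\mu_i$ is invertible for $i\ge a$. Put $Z=\nu_n^a(Y_a)$, so that $Y_i\cong\nu_n^{-i}(Z)$ for $i\ge a$.

Since $\Pi_{\ge k}=\Pi\Lotimes\Pi_k$, taking components of degree $k$ gives, for $j\ge1$,
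\[\Ext^{j+1}_{\Gr\Pi}(\Pi/\Pi_{\ge k},Y(\ell))\cong\Ext^j_{\Gr\Pi}(\Pi_{\ge k},Y(\ell))\cong\Ext^j_\Lambda(\Pi_k,Y_{k+\ell}).\]
The morphisms $\mu_i$ are natural on $\Db(\Gr\Pi)$. Hence on the right-hand side the transition map from $k$ to $k+1$ is $g\mapsto\mu_{k+\ell}\circ\nu_n^{-1}(g)$, which is bijective for $k+\ell\ge a$. For such $k$ and every $j\in\Z$ we have $\Ext^j_\Lambda(\Pi_k,Y_{k+\ell})\cong\Ho^j(\nu_n^{-\ell}Z)$. Consequently
\[\Ho^j(\nu_n^{-\ell}Z)=0\quad(j<0),\qquad\Ho^j(\nu_n^{-\ell}Z)\cong\Ho^{j+1}_\mm(Y)_\ell\quad(j\ge1).\]
So $Y\in\qgr_0\Pi$ if and only if $Z\in\RR$, and in this case $Y_{\ge a}\cong(\Pi\otimes Z)_{\ge a}$. For $X\in\RR$ and $Y=\Pi\otimes X$ we can take $a=0$ and $Z=X$. Thus $\Pi\otimes-\colon\RR\to\qgr_0\Pi$ is well defined and dense. It is fully faithful because, for $X,X'\in\RR$ and all $a\ge0$,
\[\Hom_{\Gr\Pi}((\Pi\otimes X)_{\ge a},(\Pi\otimes X')_{\ge a})\cong\Hom_\Lambda(\nu_n^{-a}X,\nu_n^{-a}X')\cong\Hom_\Lambda(X,X').\qedhere\]
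\end{proof}

\section{Dimensions of the $n$-preprojective and $n$-regular categories}

Finally we adapt the proof of Theorem~\ref{main} to the dimensions introduced in \cite{Ro2,O}. For $T\in\Db(\md\Lambda)$, put $\langle T\rangle_1=\add\{T[k]\mid k\in\Z\}$. Let $\langle T\rangle_{\ell+1}$ consist of the summands of extensions of an object of $\langle T\rangle_\ell$ by an object of $\langle T\rangle_1$. For a subcategory $\mathscr{S}$, the number $\dim_{\Db(\md\Lambda)}\mathscr{S}$ is the least $\ell$ such that $\mathscr{S}\subset\langle T\rangle_{\ell+1}$ for some $T$. Let $\PP=\add\{\Pi_i\mid i\ge0\}$ be the category of \emph{$n$-preprojective modules}.

\begin{theorem}\label{derived}
\begin{itemize}
\item[(a)] If $\Pi$ is right graded coherent, then $\dim_{\Db(\md\Lambda)}\PP=n$.
\item[(b)] If $\Lambda$ is $n$-representation tame, then $\dim_{\Db(\md\Lambda)}\RR=n$.
\end{itemize}
\end{theorem}

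Projective resolutions give $\md\Lambda\subset\langle\Lambda\rangle_{n+1}$, so only the lower bounds need proof. Assume that $\Pi$ is right graded coherent, and fix a bounded complex $T$ of finitely generated projective $\Lambda$-modules. The total cohomology $N$ of $\Hom_\Lambda(T,\Pi)$ is a finitely presented graded right $\Pi$-module, with $N_i=\bigoplus_k\Hom(T,\Pi_i[k])$.

We use the Ghost Lemma (\cite[Lemma 4.11]{Ro2}, \cite[Lemma 2.3]{KK}): if $n$ composable morphisms are all annihilated by $\bigoplus_k\Hom(T,-[k])$, and the source of the first lies in $\langle T\rangle_n$, then their composite is zero.

\begin{lemma}\label{ghost}
Let $X\in\md\Lambda$ and $i\ge0$. If $\Ext^n_\Lambda(X,\Lambda)\neq0$ and $\Tor_j^\Lambda(N_i,X)=0$ for $1\le j\le n$, then $\nu_n^{-i}(X)\notin\langle T\rangle_n$.
\end{lemma}

\begin{proof}
Let $P_n\to\cdots\to P_0$ be a projective resolution of $X$, with syzygies $\Omega^0=X,\ldots,\Omega^n=P_n$. Put $H=\bigoplus_k\Hom(T,\nu_n^{-i}(-)[k])$. Then $H(P_\bullet)=N_i\otimes P_\bullet$ is exact in positive degrees.

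We claim that $H(\Omega^j)\to H(P_{j-1})$ is injective for $1\le j\le n$. By the exactness just noted, this holds whenever $H(P_j)\to H(\Omega^j)$ is surjective. By the long exact sequence, it implies in turn that $H(P_{j-1})\to H(\Omega^{j-1})$ is surjective. So the claim follows by descending induction from $\Omega^n=P_n$.

Thus $H$ annihilates each of the connecting morphisms $X\to\Omega^1[1]\to\cdots\to\Omega^n[n]$. Their composite is non-zero, as in Construction~\ref{extensions}. Now apply $\nu_n^{-i}$ and the Ghost Lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{derived}]
(a) By Lemma~\ref{eventually exact}, we can apply Lemma~\ref{ghost} to $X=E$ for $i\gg0$. Hence $\Pi_{i+1}\notin\langle T\rangle_n$.

(b) The Noetherian graded ring $R$ is generated over the finite dimensional algebra $R_0$ by finitely many homogeneous elements of positive degree. Graded Noether normalization \cite[1.5.17]{BH} of the $K$-algebra they generate gives a graded polynomial algebra $S\subset R$ over which $\Pi$ is finite. We have $S\ne K$, since all $\Pi_i$ are non-zero.

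Every graded $S$-module becomes free once all non-zero homogeneous elements are inverted. So there is a non-zero homogeneous $f\in S$ of positive degree such that $\Pi_f$ and $N_f$ are graded free $S_f$-modules of finite rank. Choose a point $x$ with coordinates in a finite extension $L$ of $K$ such that $f(x)\ne0$. Make $V=L[t,t^{-1}]$ a graded $S_f$-algebra by sending a homogeneous $s$ to $s(x)t^{\deg s}$.

The graded $\Pi$-module $Y=\Pi\otimes_SV$ is non-zero and degreewise finite dimensional, and $f$ acts bijectively on it. By Lemma~\ref{bijective} and Proposition~\ref{G}, $X=Y_0$ is a non-zero $n$-regular module. In particular $D\Ext^n_\Lambda(X,\Lambda)=\nu_n(X)\neq0$.

Let $F_\bullet$ be a resolution of $N$ by finitely generated graded free right $\Pi$-modules. Then $(F_\bullet)_f$ is a free resolution of a free $S_f$-module, so $F_\bullet\otimes_\Pi Y=(F_\bullet)_f\otimes_{S_f}V$ is exact in positive degrees. Choose $i\ge0$ bounding the degrees of the generators of $F_0,\ldots,F_{n+1}$. For $j\le n+1$, the right $\Lambda$-module $(F_j)_i$ is a direct sum of modules $\Pi_e$ with $e\ge0$. Since $\Pi_e\Lotimes X\cong Y_e$, the natural map $(F_j)_i\Lotimes X\to(F_j\otimes_\Pi Y)_i$ is invertible for these $j$. Therefore
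\[\Tor^\Lambda_j(N_i,X)\cong\Ho_j(F_\bullet\otimes_\Pi Y)_i=0\qquad(1\le j\le n).\]
By Lemma~\ref{ghost}, the $n$-regular module $\nu_n^{-i}(X)$ does not lie in $\langle T\rangle_n$.
\end{proof}

It is conjectured in \cite[Conjecture 7.2]{HIO} that $\repdim\Lambda\ge n+2$ for all $n$-representation infinite algebras, and this is known for $n\le2$ \cite[Theorem 7.4]{HIO}. Theorem~\ref{main} does not settle the conjecture, since G\'elinas \cite{G} has given preprojective algebras which are not coherent for every $n\ge3$. Our proof suggests the following sharper problem.

\begin{question}
Let $\Lambda$ be any $n$-representation infinite algebra and $M$ a generator-cogenerator. Is there always an $n$-preprojective module $X$ such that $\Hom_\Lambda(M,X)$ has projective dimension at least $n$ over $\End_\Lambda(M)$?
\end{question}

\begin{thebibliography}{HIO}
\bibitem[A]{A} M. Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, London, 1971.
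\bibitem[BH]{BH} W. Bruns, J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge Stud. Adv. Math. 39, Cambridge University Press, 1993.
\bibitem[D]{D} E. C. Dade, \emph{Group-graded rings and modules}, Math. Z. 174 (1980), 241--262.
\bibitem[G]{G} V. G\'elinas, \emph{Contributions to the stable derived categories of Gorenstein rings}, arXiv:2610.32074.
\bibitem[H]{H} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.
\bibitem[HIO]{HIO} M. Herschend, O. Iyama, S. Oppermann, \emph{$n$-representation infinite algebras}, Adv. Math. 252 (2014), 292--342. Numbering as in arXiv:1205.1272.
\bibitem[K]{K} B. Keller, \emph{Deformed Calabi-Yau completions}, J. Reine Angew. Math. 654 (2011), 125--180.
\bibitem[KK]{KK} H. Krause, D. Kussin, \emph{Rouquier's theorem on representation dimension}, Contemp. Math. 406 (2006), 95--103.
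\bibitem[M1]{M1} H. Minamoto, \emph{Ampleness of two-sided tilting complexes}, Int. Math. Res. Not. (2012), no. 1, 67--101.
\bibitem[M2]{M2} H. Minamoto, \emph{A criterion of graded coherentness of tensor algebras and its application to higher dimensional Auslander-Reiten theory}, arXiv:1210.5437.
\bibitem[MM]{MM} H. Minamoto, I. Mori, \emph{The structure of AS-Gorenstein algebras}, Adv. Math. 226 (2011), 4061--4095.
\bibitem[O]{O} S. Oppermann, \emph{Lower bounds for Auslander's representation dimension}, Duke Math. J. 148 (2009), 211--249.
\bibitem[Ri]{Ri} C. M. Ringel, \emph{On the representation dimension of artin algebras}, Bull. Inst. Math. Acad. Sin. (N.S.) 7 (2012), 33--70.
\bibitem[Ro1]{Ro1} R. Rouquier, \emph{Representation dimension of exterior algebras}, Invent. Math. 165 (2006), 357--367.
\bibitem[Ro2]{Ro2} R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008), 193--256.
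\end{thebibliography}

\end{document}
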